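\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\DD}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathbf m}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\lambda}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\LJ}{\operatorname{LJ}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Alt}{\operatorname{Alt}}

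\begin{document}
\title{Non-effectivity of the modular Langlands--Jacquet transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dat asked whether the Langlands--Jacquet transfer modulo $\ell$, from a $p$-adic group $GL_n$ to the multiplicative group of a division algebra, sends every irreducible representation to an effective class up to sign. We show that it does not. Whenever the residue cardinality is not $1$ modulo $\ell$, we construct for infinitely many $n$ an irreducible representation whose transfer is the difference of two distinct characters. The proof lets the Hall algebra of a cyclic quiver act by thick restriction functors, and so expresses the transfer through decomposition numbers of symmetric groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Langlands--Jacquet transfer}

Let $K$ be a $p$-adic field with residue field of cardinality $q$. Let $G_n=GL_n(K)$, and let $\DD$ be a central division algebra of dimension $n^2$ over $K$. In characteristic zero, the Jacquet--Langlands correspondence gives rise to a homomorphism from the Grothendieck group of finite length representations of $G_n$ to that of $\DD^\times$, called the Langlands--Jacquet transfer \cite{Bad07}. It sends every irreducible representation either to zero or, up to sign, to an irreducible representation.

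Let $\ell\ne p$ be a prime and let $\kk=\overline{\mathbb F}_\ell$. Dat \cite{Dat12} proved that the transfer descends, through reduction modulo $\ell$, to a homomorphism
\[
\LJ: K_0(G_n,\kk)\longrightarrow K_0(\DD^\times,\kk).
\]
The image of an irreducible representation may now have several constituents. Call a class \emph{effective} if it is the class of a representation, possibly zero. Dat raised the following question.

\smallskip
\emph{If $\pi$ is an irreducible $\kk$-representation of $G_n$, is one of $\pm\LJ(\pi)$ effective?}
\smallskip

\noindent He related it to a realization of $\LJ$ in the cohomology of the Lubin--Tate tower, and expected it to depend on unknown properties of parabolic affine Kazhdan--Lusztig polynomials. To our knowledge it has remained open.

\subsection{Works of \cite{VV99, FM02, SW26}}

Let $e$ be the order of $q$ in $\kk^\times$. The unipotent $\kk$-representations of $G_n$ are governed by an affine $q$-Schur algebra \cite{Vig03}. Over $\mathbb C$, at a root of unity of order $e$, Varagnolo and Vasserot \cite{VV99} identified the dual of the Grothendieck group of such algebras with the Hall algebra of the cyclic quiver on $e$ vertices. Frenkel and Mukhin \cite{FM02} described this duality through periodic unitriangular matrices. Song and Wang \cite{SW26} realized the semisimple generators of the Hall algebra by functors on the affine $q$-web category. Each of these functors removes a thick strand and then projects to a block.

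We apply this last idea to $G_n$. In characteristic $\ell$ the simple modules are no longer dual to the canonical basis, but thick restriction is still exact. A product of semisimple generators which kills a representation therefore kills all its constituents. On the other hand, the coefficients of $\LJ$ are the elements of the Hall algebra attached to indecomposable quiver representations. We compute them modulo the products which kill a given irreducible representation.

\subsection{The main results}

Assume that $e\ge2$, and write $Z(\m)$ for the irreducible representation attached to a multisegment $\m$; see \S\ref{ss:ring}. For $i\in\Z/e\Z$, let $\chi_i=|\Nrd|^{\,i+(n-1)/2}$. These are $e$ distinct characters of $\DD^\times$.

\subsubsection{}
For a partition $\kappa$, let $L(\kappa)$ be the simple polynomial representation of highest weight $\kappa$ of a general linear group of large rank over $\kk$. Define integers $c_{\la,\mu}$ by the expansion in Schur functions
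\begin{equation}\label{eq:c}
\ch L(\la')=\sum_{\mu\unrhd\la}c_{\la,\mu}\,s_{\mu'},
\end{equation}
where the prime denotes the conjugate partition. For $a\ge b\ge1$ we set
\[
\pi_{a,b}=Z\big([1,\,e(a+1)]+[0,\,eb-1]+[0,\,e-1]\big).
\]

\begin{alphatheorem}[Theorem \ref{thm:formula}]\label{thm:A}
Let $a\ge b+2\ge3$, $\la=(a,b,1)$ and $N=|\la|$, so that $\pi_{a,b}$ is a representation of $G_{e(N+1)}$. If $c_{(a,b),(N-1)}=0$, then
\[
\pm\LJ(\pi_{a,b})=\Big(\sum_{j\ge1}c_{\la,(N-j,j)}\Big)\chi_0+\Big(\sum_{j\ge0}c_{\la,(N-j,j)}\Big)\chi_1 .
\]
\end{alphatheorem}

The numbers $c_{\la,\mu}$ enter through the imaginary Schur--Weyl duality of Kleshchev and Muth \cite{KM17}.

\subsubsection{}
The two coefficients in Theorem \ref{thm:A} differ by $c_{\la,(N)}$. We find partitions for which this number is $2$ and the coefficient of $\chi_1$ is $1$.

\begin{alphatheorem}[Theorem \ref{thm:main}]\label{thm:B}
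Let $N=r\ell$, where $r\not\equiv1,2\pmod\ell$ and $N\ge2\ell+5$. Then
\[
\LJ(\pi_{N-\ell-2,\,\ell+1})=\pm(\chi_1-\chi_0).
\]
\end{alphatheorem}

The assumption $e\ge2$ forces $\ell$ to be odd. One may take $N=3\ell$ if $\ell\ge5$, and $N=18$ if $\ell=3$. For example, if $\ell=5$ and $q\equiv-1\pmod5$, then the representation $Z([1,18]+[0,11]+[0,1])$ of $G_{32}$ is a counterexample.

\subsubsection{}
The case $e=1$ is easy, so Dat's question is decided for every pair $(K,\ell)$.

\begin{alphatheorem}[Corollary \ref{cor:iff}]\label{thm:C}
The transfer $\LJ$ sends irreducible representations to effective classes up to sign for all $n$ if and only if $q\equiv1\pmod\ell$.
\end{alphatheorem}

Our examples have $n>\ell$. We do not decide what happens when $\ell$ is large compared with $n$.

\subsubsection{}
Section \ref{sec:thick} introduces thick restriction for the groups $G_n$. Section \ref{sec:Hall} proves two identities in the Hall algebra, and Section \ref{sec:three} applies them to obtain Theorem \ref{thm:A}. Section \ref{sec:main} computes the required decomposition numbers, deduces Theorems \ref{thm:B} and \ref{thm:C}, and lists some open problems.

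\section{Thick restriction for $p$-adic general linear groups}\label{sec:thick}

In this section we describe the transfer on the Grothendieck ring of unipotent representations, and we establish the properties of thick restriction needed later. We fix a square root of $q$ in $\kk$. We assume that $e\ge2$, except in Corollary \ref{cor:iff}, and put $I=\Z/e\Z$.

\subsection{The Grothendieck ring}\label{ss:ring}

Let $\nu=|\det|$. For $i\in I$ and $n\ge1$, the segment $[i,i+n-1]$ gives the character
\[
z_{i,n}=\nu^{\,i+(n-1)/2}
\]
of $G_n$. Its normalized Jacquet module to the diagonal torus is $\nu^i\boxtimes\cdots\boxtimes\nu^{i+n-1}$. We say that $z_{i,n}$ has \emph{start} $i$ and \emph{length} $n$. We put $z_{i,0}=1$, and $z_{i,n}=0$ for $n<0$.

For a multisegment $\m$, let $M_\m$ be the class of the representation parabolically induced from the corresponding characters. Let $\len(\m)$ be the partition formed by their lengths. The \emph{weight} of $\m$ is the element of $\N I$ which counts the residues occurring in its segments. We write $\epsilon_i$ for the standard basis of $\N I$.

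By the classification of Vign\'eras \cite{Vig98} and M\'inguez--S\'echerre \cite[\S9]{MS14}, there are pairwise non-isomorphic irreducible representations $Z(\m)$ such that
\begin{equation}\label{eq:triangular}
M_\m\in Z(\m)+\sum_{\m'}\N\,Z(\m'),
\end{equation}
where $\m'$ has the same weight as $\m$ and $\len(\m')\rhd\len(\m)$. The classes $Z(\m)$ therefore form a basis of a ring $\cR$ under parabolic induction. It is the polynomial ring in the $z_{i,n}$, and it is graded by weight.

We write $\phi\le\psi$ if $\psi-\phi$ is effective. We say that $\phi\in\cR$ has \emph{leading monomial} $M_\m$ if $\phi-M_\m$ is a combination of monomials $M_{\m'}$ with $\len(\m')\rhd\len(\m)$. By \eqref{eq:triangular}, $Z(\m)$ has leading monomial $M_\m$, and
\begin{equation}\label{eq:leading}
\text{if $\phi\ge0$ has leading monomial $M_\m$, then $Z(\m)\le\phi$.}
\end{equation}

For a monomial $M$, let $[M]\phi$ be its coefficient in $\phi$. In characteristic zero the transfer kills the representations induced from proper parabolic subgroups. It sends $\chi\circ\det$ to $\pm\chi\circ\Nrd$, with a sign depending only on $n$. Every monomial lifts to characteristic zero, and $\LJ$ commutes with reduction modulo $\ell$ \cite{Dat12}. Hence
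\begin{equation}\label{eq:LJ}
\LJ(\phi)=\pm\sum_{i\in I}\big([z_{i,n}]\phi\big)\,\chi_i
\qquad\text{for $\phi\in\cR\cap K_0(G_n,\kk)$.}
\end{equation}

\subsection{Thick restriction}

The Jacquet functors for the standard maximal parabolic subgroups define a map $\Delta:\cR\to\cR\otimes\cR$ which preserves effective classes. By the geometric lemma it is a ring homomorphism, with
\[
\Delta(z_{i,n})=\sum_{k=0}^n z_{i,k}\otimes z_{i+k,n-k}.
\]
Let $\Wh:\cR\to\Z$ be the dimension of the space of Whittaker coinvariants. It is a ring homomorphism, it is non-negative on effective classes, and $\Wh(z_{i,n})=0$ for $n\ge2$. See \cite{Vig96} for these facts over $\kk$.

For $\bd\in\N I$, let $\Wh_\bd$ be equal to $\Wh$ in weight $\bd$ and to zero in all other weights. The left and right \emph{thick restrictions} are
\[
l_\bd=(\Wh_\bd\otimes1)\Delta,\qquad r_\bd=(1\otimes\Wh_\bd)\Delta .
\]
They refine the derivatives of Bernstein and Zelevinsky \cite{BZ77} by blocks, and are the $p$-adic counterparts of the restriction functors of \cite{SW26}. With indeterminates $x_i$, the sums $\sum_\bd x^\bd l_\bd$ and $\sum_\bd x^\bd r_\bd$ are the ring homomorphisms
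\begin{equation}\label{eq:thick}
z_{i,n}\mapsto z_{i,n}+x_i\,z_{i+1,n-1}
\qquad\text{and}\qquad
z_{i,n}\mapsto z_{i,n}+x_{i+n-1}\,z_{i,n-1}.
\end{equation}
In particular $l_i:=l_{\epsilon_i}$ and $r_i:=r_{\epsilon_i}$ are derivations. The graded dual of $\cR$ is the Hall algebra at $v=1$, and the transposes of $l_\bd$ and $r_\bd$ are the multiplications by its semisimple generators. Our proofs use only \eqref{eq:thick}.

Part (2) below is the usual argument of Jantzen \cite{Jan07} and M\'inguez \cite{Min09}.

\begin{lemma}\label{lem:thick}
Let $\pi=Z(\m)$.
\begin{enumerate}
\item If $\theta$ is a composite of thick restrictions and $\pi\le\phi$, then $0\le\theta\pi\le\theta\phi$.
\item If $l_i^2\pi=0$, then $l_i\pi$ is zero or irreducible. The same holds for $r_i$.
\item For every monomial occurring in $\pi$, its multiset of starts is contained in that of $M_\m$.
\end{enumerate}
\end{lemma}

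\begin{proof}
Part (1) holds because $l_\bd$ and $r_\bd$ preserve effective classes.

(2) The class $l_i\pi$ comes from the generalized $\nu^i$-eigenspace of $G_1$ in the Jacquet module of $\pi$ to $G_1\times G_{n-1}$. This eigenspace is a direct summand. If it is nonzero, choose an irreducible quotient $\nu^i\boxtimes\sigma$. By Frobenius reciprocity, $\pi\le z_{i,1}\sigma$. Since $\sigma\le l_i\pi$, we have $l_i\sigma=0$. So $l_i\pi\le l_i(z_{i,1}\sigma)=\sigma$. The proof for $r_i$ is symmetric.

(3) Regard multisets of starts as elements of $\N I$. Let $\bd$ be maximal among those of the monomials in $\pi$. By \eqref{eq:thick}, $l_\bd$ kills every monomial in $\pi$ whose multiset of starts is not $\bd$. On the remaining monomials it removes the first entry of each segment, and this operation is injective. Thus $l_\bd\pi\ne0$. By (1) we get $l_\bd M_\m\neq0$, so $\bd$ is contained in the multiset of starts of $M_\m$.
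\end{proof}

\section{Two identities in the Hall algebra}\label{sec:Hall}

In this section we compute the linear terms of the elements of $\cR$ that are killed by four composites of restrictions. The arguments are purely formal.

\subsection{Four derivations}

Put
\[
\sA_x=z_{0,ex},\qquad \sB_x=z_{0,ex+1},\qquad \sC_x=z_{1,ex-1},\qquad \sD_x=z_{1,ex}.
\]
Thus $\sA_0=\sD_0=1$, $\sC_0=0$, and all four vanish for $x<0$. On the subring that they generate, consider the operators
\[
L_0=l_0,\qquad L_1=l_{e-1}\cdots l_2\,l_1,\qquad R_0=r_0,\qquad R_1=r_1r_2\cdots r_{e-1}.
\]
When $L_1$ or $R_1$ is applied to a monomial, the first step chooses a factor, and each later step can act on that factor only. So all four operators are derivations of this subring. They are given by
\begin{equation}\label{eq:derivations}
\begin{aligned}
L_0&:\ \sA_x\mapsto\sC_x,\quad \sB_x\mapsto\sD_x,
&\qquad L_1&:\ \sC_{x+1}\mapsto\sA_{x},\quad \sD_{x+1}\mapsto\sB_{x},\\
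R_0&:\ \sB_x\mapsto\sA_x,\quad \sD_x\mapsto\sC_x,
&\qquad R_1&:\ \sA_{x+1}\mapsto\sB_{x},\quad \sC_{x+1}\mapsto\sD_{x},
\end{aligned}
\end{equation}
and they kill the generators not listed.

Let $\cV_w$ be the span of the monomials
\[
\sA_x\sA_y\sD_z\quad(x\ge y\ge0,\ z\ge0),\qquad \sA_x\sB_y\sC_z\quad(x,y\ge0,\ z\ge1),
\]
with $x+y+z=w$. In a monomial $\prod_kz_{i_k,n_k}$ of weight $w\sum_i\epsilon_i$, the multisets $\{i_k\}$ and $\{i_k+n_k\}$ in $I$ coincide. It follows that $\cV_w$ is spanned by the monomials of this weight whose multiset of starts is contained in $\{0,0,1\}$. The only linear monomials in $\cV_w$ are $\sA_w$ and $\sD_w$.

We call $\phi\in\cV_w$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
L_0^2\phi=L_1^2L_0\phi=R_1^2\phi=R_0^2R_1\phi=0.
\end{equation}
We also put $\partial=L_1R_0$ and $\partial'=R_1L_0$. By \eqref{eq:derivations},
\begin{equation}\label{eq:partial}
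\partial(\sA_x\sA_y\sD_z)=\partial(\sA_x\sB_y\sC_z)=\sA_x\sA_y\sA_{z-1}.
\end{equation}

\subsection{Linear forms on $\cV_w$}

Let $\Lambda\subset\mathcal Q\subset\Z[t_1,t_2,t_3]$ be the subrings of symmetric polynomials and of polynomials symmetric in $t_1,t_2$. For $P\in\mathcal Q$ put $\widetilde P=P(t_3,t_2,t_1)$. A pair $(\alpha,\beta)\in\mathcal Q\times\Z[t_1,t_2,t_3]$ defines a linear form on $\cV_w$ by
\[
\sA_x\sA_y\sD_z\mapsto[t_1^xt_2^yt_3^z]\,\alpha,\qquad
\sA_x\sB_y\sC_z\mapsto[t_1^zt_2^xt_3^y]\,\beta .
\]
For $s\in\Lambda$ we write $\langle s,\sA_x\sA_y\sA_z\rangle=[t_1^xt_2^yt_3^z]\,s$. By \eqref{eq:partial},
\begin{equation}\label{eq:spartial}
(t_3s,\,t_1s)(\phi)=\langle s,\partial\phi\rangle .
\end{equation}

\begin{lemma}\label{lem:null}
For $P\in\mathcal Q$, the following forms vanish on admissible elements:
\begin{align*}
\mathrm N_1(P)&=(t_1t_2P,\ t_1t_2P),&
\mathrm N_2(P)&=\big((t_1+t_2)t_3P,\ t_1(t_2+t_3)P\big),\\
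\mathrm N_3(P)&=(t_1t_2P,\ t_1t_2\widetilde P),&
\mathrm N_4(P)&=\big((t_1+t_2)t_3P,\ (t_1+t_2)t_1\widetilde P\big).
\end{align*}
\end{lemma}

\begin{proof}
From \eqref{eq:derivations} we obtain the following images.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
&\sA_x\sA_y\sD_z&\sA_x\sB_y\sC_z\\ \hline
\frac12L_0^2&\sC_x\sC_y\sD_z&\sC_z\sC_x\sD_y\\
\frac12L_1^2L_0&(\sA_{x-1}\sA_y+\sA_x\sA_{y-1})\sB_{z-1}&\sA_{z-1}(\sA_{x-1}\sB_y+\sA_x\sB_{y-1})\\
\frac12R_1^2&\sB_{x-1}\sB_{y-1}\sD_z&\sB_y\sB_{x-1}\sD_{z-1}\\
\frac12R_0^2R_1&(\sA_{x-1}\sA_y+\sA_x\sA_{y-1})\sC_z&\sA_y(\sA_{x-1}\sC_z+\sA_x\sC_{z-1})
\end{array}
\]
Compose these four operators, in order, with the linear forms
\begin{align*}
\sC_x\sC_y\sD_z&\mapsto[t_1^xt_2^yt_3^z]\,t_1t_2P,&
\sA_x\sA_y\sB_z&\mapsto[t_1^xt_2^yt_3^z]\,P,\\
\sB_x\sB_y\sD_z&\mapsto[t_1^xt_2^yt_3^z]\,P,&
\sA_x\sA_y\sC_z&\mapsto[t_1^xt_2^yt_3^z]\,t_3P.
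\end{align*}
The results are $\mathrm N_1(P),\dots,\mathrm N_4(P)$.
\end{proof}

We write $h_j$ for the complete symmetric polynomial $h_j(t_1,t_2)$ in two variables.

\begin{lemma}\label{lem:schur}
Let $P=h_jt_3^k$ with $k>j\ge0$, and let $\phi$ be admissible. Then $(P,\widetilde P)(\phi)=\langle s_{(k-1,j)},\partial\phi\rangle$.
\end{lemma}

\begin{proof}
The ring $\mathcal Q$ is free over $\Lambda$ with basis $1,t_3,t_3^2$, and so also with basis $1$, $t_3$, $(t_1+t_2)t_3$. Write
\[
P=P_0+P_1t_3+P_2(t_1+t_2)t_3,\qquad P_0,P_1,P_2\in\Lambda.
\]
The polynomial $P_0$ is symmetric and divisible by $t_3$, so it is divisible by $t_1t_2$. Therefore
\[
(P,\widetilde P)=\mathrm N_1(P_0/t_1t_2)+(t_3P_1,t_1P_1)+\mathrm N_2(P_2).
\]
By Lemma \ref{lem:null} and \eqref{eq:spartial}, it remains to find $P_1$. Let $\Alt$ be the antisymmetrizer in three variables. The $\Lambda$-linear map $f\mapsto\Alt(t_3t_1f)/\Alt(t_3^2t_1)$ takes the values $0,1,0$ on our basis, so it sends $P$ to $P_1$. Since $(t_1-t_2)h_j=t_1^{j+1}-t_2^{j+1}$, we get
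\[
P_1=\Alt(t_3^{k+1}t_1^{j+1})/\Alt(t_3^2t_1)=s_{(k-1,j)}.\qedhere
\]
\end{proof}

\subsection{The linear terms}

For $\phi\in\cR$ of weight $w\sum_i\epsilon_i$, put $\delta(\phi)=[\sA_w]\phi-[\sD_w]\phi$.

\begin{proposition}\label{prop:linear}
Let $w\ge3$ and let $\phi\in\cV_w$ be admissible.
\begin{enumerate}
\item We have $\delta(\phi)=-\delta(\partial'\phi)-\langle s_{(w-1)},\partial\phi\rangle$.
\item Let $J\ge0$ with $2J+2\le w$. Suppose that every monomial in $\phi$ has a factor of length greater than $e(w-J-1)$. Then
\[
[\sD_w]\phi=\sum_{j=0}^J\langle s_{(w-1-j,j)},\partial\phi\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Modulo monomials involving some $\sB$ or $\sC$, we have
\[
\partial'(\sA_x\sA_y\sD_z)\equiv(\sD_{x-1}\sA_y+\sA_x\sD_{y-1})\sD_z,\qquad
\partial'(\sA_x\sB_y\sC_z)\equiv\sA_x\sD_y\sD_{z-1}.
\]
Hence, as forms on $\cV_w$,
\begin{align*}
[\sD_{w-1}]\circ\partial'&=\big(t_1^w+t_2^w+(t_1+t_2)t_3^{w-1},\ \ t_1^w+t_1t_3^{w-1}\big),\\
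[\sA_{w-1}]\circ\partial'&=\big(t_1t_2^{w-1}+t_1^{w-1}t_2,\ \ t_1t_2^{w-1}\big).
\end{align*}
We also have $\delta=(t_1^w+t_2^w-t_3^w,\,0)$. Comparing both components gives
\[
-\delta\circ\partial'=\delta+(t_3^w,t_1^w)+\mathrm N_2(t_3^{w-2})-\mathrm N_3(t_1^{w-2}+t_2^{w-2}).
\]
Now apply Lemmas \ref{lem:null} and \ref{lem:schur}.

(2) Let $\gamma=\sum_{j=0}^Jh_jt_3^{w-2-j}$ and $\gamma^+=(t_3-t_1)(t_3-t_2)\gamma$. The sum telescopes:
\[
\gamma^+=t_3^w-h_{J+1}t_3^{w-J-1}+t_1t_2h_Jt_3^{w-J-2}.
\]
In the last two terms all exponents are at most $w-J-1$. By the hypothesis on $\phi$, it follows that $[\sD_w]\phi=(t_3^w,0)(\phi)=(\gamma^+,0)(\phi)$. On the other hand,
\[
(\gamma^+,0)=(t_3^2\gamma,\ t_1^2\widetilde\gamma)-\mathrm N_4(\gamma)+\mathrm N_3(\gamma).
\]
The assertion follows from Lemma \ref{lem:null}, and from Lemma \ref{lem:schur} applied to each term $h_jt_3^{w-j}$ of $t_3^2\gamma$.
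\end{proof}

\section{Representations with three segments}\label{sec:three}

In this section we show that $\pi_{a,b}$ is admissible and identify its images under $\partial$ and $\partial'$. Theorem \ref{thm:A} then follows from Proposition \ref{prop:linear}. From now on we label irreducible representations by their leading monomials.

\subsection{Segments with a common start}

For a partition $\la$ put $\sA_\la=\sA_{\la_1}\sA_{\la_2}\cdots$. By Lemma \ref{lem:thick}(3), every factor of a monomial in $Z(\sA_\la)$ has start $0$. By the remark on weights in Section \ref{sec:Hall}, its length is then a multiple of $e$. So $Z(\sA_\la)$ is a combination of the $\sA_\alpha$ with $\alpha\unrhd\la$.

Consider the quiver Hecke algebra of type $A_{e-1}^{(1)}$ over $\kk$. Let $E$ be its one-dimensional module with word $(0,1,\dots,e-1)$, which is a minuscule imaginary module in the sense of \cite{KM17}. For a composition $\mu$, the Gelfand--Graev word is
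\[
g^\mu=0^{\mu_1}1^{\mu_1}\cdots(e-1)^{\mu_1}\,0^{\mu_2}1^{\mu_2}\cdots(e-1)^{\mu_2}\cdots.
\]
We use the character formula of Kleshchev and Muth for imaginary modules, and we forget gradings.

\begin{theorem}[\cite{KM17}]\label{thm:KM}
For each composition factor $X$ of the $N$-th induction power of $E$, there is a partition $\kappa$ of $N$ with the following property. For every composition $\mu$ of $N$, the multiplicity of $g^\mu$ in $X$ is $(\mu_1!\,\mu_2!\cdots)^e\dim L(\kappa)_\mu$.
\end{theorem}

\begin{corollary}\label{cor:KM}
If $\la$ and $\mu$ are partitions of $N$ with at most three parts, then $\langle s_\mu,Z(\sA_\la)\rangle=c_{\la,\mu}$.
\end{corollary}

\begin{proof}
For a combination $\phi$ of the $\sA_\alpha$ with $|\alpha|=N$, let $\Theta(\phi)$ be the formal series defined as follows. Its coefficient of $x^\mu$ is the multiplicity of $g^\mu$ in the Jacquet module of $\phi$ to the torus, divided by $(\mu_1!\,\mu_2!\cdots)^e$. The operator $l_{e-1}^k\cdots l_0^k/(k!)^e$ sends a monomial $\sA_\alpha$ to the sum of all ways of replacing $k$ distinct factors $\sA_x$ by $\sA_{x-1}$. Hence $\Theta(\sA_\alpha)$ is the elementary symmetric function $\mathbf e_\alpha$. In particular, $\Theta(Z(\sA_\la))$ is $s_{\la'}$ plus a combination of lower Schur functions.

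Since $\ell\nmid q(q-1)$, the functor of Iwahori invariants is exact. It sends irreducible representations to simple modules over the affine Hecke algebra or to zero. It is compatible with induction and with Jacquet modules \cite{Vig96,Vig98}. Now $Z(\sA_\la)$ is a constituent of $\sA_1^N$, and its Jacquet module to the torus is nonzero. Under the isomorphism of Brundan--Kleshchev and Rouquier \cite{BK09,Rou08}, its Iwahori invariants are therefore a composition factor of the $N$-th induction power of $E$. By Theorem \ref{thm:KM}, $\Theta(Z(\sA_\la))=\ch L(\kappa)$ for some $\kappa$. The leading term shows that $\kappa=\la'$.

Finally, $\langle s_\mu,\sA_\alpha\rangle$ is the Kostka number $K_{\mu\alpha}$, which is also the coefficient of $s_{\mu'}$ in $\mathbf e_\alpha$. So $\langle s_\mu,Z(\sA_\la)\rangle$ is the coefficient of $s_{\mu'}$ in $\ch L(\la')$.
\end{proof}

\subsection{Admissibility}

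Fix $a\ge b\ge1$, put $N=a+b+1$, and let
\[
\pi=\pi_{a,b}=Z(\sD_{a+1}\sA_b\sA_1),\qquad \tau=Z(\sD_{a+1}\sA_b).
\]
By Lemma \ref{lem:thick}(3), we have $\pi\in\cV_{N+1}$ and $\tau\in\cV_N$.

Let $u_1<\dots<u_k$ and $v_1<\dots<v_k$ be integers with $u_i<v_i$, and put
\[
X(u;v)=\det\big(z_{u_i,\,v_j-u_i}\big)_{1\le i,j\le k}\in\cR .
\]
In characteristic zero this determinant is the class of an irreducible ladder representation. This is Tadi\'c's formula, as proved by Lapid and M\'inguez \cite{LM14}, transported by the Zelevinsky involution. Reducing modulo $\ell$, we see that $X(u;v)\ge0$. Undoing an inversion in a term of the determinant strictly lowers its partition of lengths. So the diagonal term is the leading monomial.

We use the notation $X(u;v)$ for arbitrary sequences as well. Suppose that all $u_i,v_j$ are congruent to $0$ or $1$ modulo $e$. By \eqref{eq:derivations}, each of the four derivations sends $X(u;v)$ to the sum of all ways of making one of the following replacements:
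\[
\begin{aligned}
L_0&:\ u_i\mapsto u_i+1\ \ (u_i\equiv0),&\qquad L_1&:\ u_i\mapsto u_i+e-1\ \ (u_i\equiv1),\\
R_0&:\ v_j\mapsto v_j-1\ \ (v_j\equiv1),&\qquad R_1&:\ v_j\mapsto v_j-e+1\ \ (v_j\equiv0).
\end{aligned}
\]
A determinant with a repeated $u_i$ or a repeated $v_j$ is zero.

\begin{lemma}\label{lem:admissible}
The class $\pi$ is admissible. Moreover $L_0\tau=R_1\tau=0$, so $\tau$ is admissible and $\partial'\tau=0$.
\end{lemma}

\begin{proof}
Let $v=(e,\ e+eb,\ e+1+e(a+1))$. Then $X(0,e,e+1;v)$ is effective, with leading monomial $\sA_1\sA_b\sD_{a+1}$. By \eqref{eq:leading} it contains $\pi$. We compute
\[
L_0X(0,e,e+1;v)=X(1,e,e+1;v),\qquad L_1X(1,e,e+1;v)=X(1,e,2e;v).
\]
The first result is killed by $L_0$ and the second by $L_1$. By Lemma \ref{lem:thick}(1), $L_0^2\pi=L_1^2L_0\pi=0$.

Next let $u=(1-e(a+1),\ e-eb,\ e)$. Then $X(u;1,e,2e)$ is effective with the same leading monomial, and
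\[
R_1X(u;1,e,2e)=X(u;1,e,e+1),\qquad R_0X(u;1,e,e+1)=X(u;0,e,e+1).
\]
The first result is killed by $R_1$ and the second by $R_0$. Hence $R_1^2\pi=R_0^2R_1\pi=0$.

In the same way, $\tau$ is contained in $X(e,e+1;v_2,v_3)$, which is killed by $L_0$. It is also contained in $X(u_1,u_2;1,e)$, which is killed by $R_1$.
\end{proof}

\subsection{The transfer of $\pi_{a,b}$}

\begin{lemma}\label{lem:derivatives}
We have $\partial\pi=Z(\sA_{(a,b,1)})$ and $\partial\tau=Z(\sA_{(a,b)})$. Moreover, $\partial'\pi$ is $0$ or $\tau$.
\end{lemma}

\begin{proof}
The operator $\partial$ applies $r_0,l_1,\dots,l_{e-1}$ in turn. Starting from $\cV_{N+1}$, at each step every monomial has at most one factor on which the next operator can act, and the square of that operator kills it. By Lemma \ref{lem:thick}(2), $\partial\pi$ is zero or irreducible.

Let $\la=(a,b,1)$, and let $M$ be a monomial in $\pi$ with $\partial M=\sA_\alpha$; see \eqref{eq:partial}. The partition of lengths of $M$ dominates $(e(a+1),eb,e)$. The operator $\partial$ lowers each of its partial sums by at most $e$. Hence $\alpha\unrhd\la$. If $\alpha=\la$, then the longest factor of $M$ has been shortened by $e$. That factor is then $\sD_{a+1}$, and $M=\sD_{a+1}\sA_b\sA_1$. Thus $\partial\pi$ has leading monomial $\sA_\la$, and so it equals $Z(\sA_\la)$. The same argument applies to $\tau$.

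The effective class $\tau\sA_1$ has the same leading monomial as $\pi$, so $\pi\le\tau\sA_1$. By Lemma \ref{lem:admissible},
\[
0\le\partial'\pi\le R_1L_0(\tau\sA_1)=R_1(\tau\sC_1)=\tau .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:formula}
Let $a\ge b+2\ge3$ and $\la=(a,b,1)$. Suppose that $c_{(a,b),(N-1)}=0$. Then
\[
\pm\LJ(\pi_{a,b})=\Big(\sum_{j\ge1}c_{\la,(N-j,j)}\Big)\chi_0+\Big(\sum_{j\ge0}c_{\la,(N-j,j)}\Big)\chi_1 .
\]
\end{theorem}

\begin{proof}
Put $w=N+1$ and $J=b+1$. Then $2J+2\le w$ and $w-J-1=a$. Every monomial in $\pi$ has a factor of length at least $e(a+1)$. So Proposition \ref{prop:linear}(2), Lemma \ref{lem:derivatives} and Corollary \ref{cor:KM} give
\[
[\sD_w]\pi=\sum_{j=0}^{b+1}c_{\la,(N-j,j)}.
\]
The terms with $j>b+1$ vanish, because $(N-j,j)$ does not dominate $\la$.

By Proposition \ref{prop:linear}(1) applied to $\tau$, we have $\delta(\tau)=-c_{(a,b),(N-1)}=0$. Therefore $\delta(\partial'\pi)=0$. The same proposition applied to $\pi$ now gives
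\[
[\sA_w]\pi-[\sD_w]\pi=-c_{\la,(N)}.
\]
Since $\sA_w=z_{0,ew}$ and $\sD_w=z_{1,ew}$, the theorem follows from \eqref{eq:LJ}.
\end{proof}

\section{Non-effectivity}\label{sec:main}

In this section we evaluate the formula of Theorem \ref{thm:formula} on a family of partitions. Recall that $\ell$ is odd. We fix $N=r\ell\ge2\ell+5$ with $r\not\equiv1,2\pmod\ell$.

\subsection{Decomposition numbers}

Let $S^\mu$ and $D^\mu$ denote the classes of the Specht modules and the simple modules of the symmetric group over $\kk$, with the conventions of \cite{Jam78}. If $\kappa$ is $\ell$-regular, then $[S^\mu:D^\kappa]$ is the multiplicity of $L(\kappa')$ in the Weyl module of highest weight $\mu'$ \cite{Jam80}. Every partition that dominates one of the partitions used below is $\ell$-regular. For these partitions, \eqref{eq:c} is therefore equivalent to
\[
D^\la=\sum_\mu c_{\la,\mu}S^\mu .
\]

We encode a partition $\mu$ with at most three parts by $x=\mu+(2,1,0)$, and consider the following seven partitions.
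\[
\begin{array}{c|l|l}
i&\mu&x\\ \hline
1&(N)&(N+2,\ 1,\ 0)\\
2&(N-1,\ 1)&(N+1,\ 2,\ 0)\\
3&(N-2,\ 1,\ 1)&(N,\ 2,\ 1)\\
4&(N-\ell,\ \ell)&(N-\ell+2,\ \ell+1,\ 0)\\
5&(N-\ell,\ \ell-1,\ 1)&(N-\ell+2,\ \ell,\ 1)\\
6&(N-\ell-1,\ \ell+1)&(N-\ell+1,\ \ell+2,\ 0)\\
7&(N-\ell-2,\ \ell+1,\ 1)&(N-\ell,\ \ell+2,\ 1)
\end{array}
\]
Write $S_i$ and $D_i$ for the corresponding classes. Decomposition numbers of this kind were studied by James and Williams \cite{JW84}. We include a proof of the formula that we need.

\begin{proposition}\label{prop:decomposition}
We have $D_7=S_7-S_6-S_5+S_4+S_3-S_2+2S_1$.
\end{proposition}

\begin{proof}
By Peel's theorem on hooks \cite[Theorem 24.1]{Jam78},
\[
S_1=D_1,\qquad S_2=D_2+D_1,\qquad S_3=D_3+D_2 .
\]
For the other partitions we use the Jantzen--Schaper formula; see \cite[Chapter 5]{Mat99}. Let $\operatorname{val}$ be the $\ell$-adic valuation. Write $S(x)$ for the Specht class encoded by $x$, extended to an alternating function of $x$. For an $\ell$-regular $\mu$ with at most three parts, put
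\[
\Sigma=\sum_{i<j}\ \sum_{0\le y<x_j}\big(\operatorname{val}(x_i-y)-\operatorname{val}(x_j-y)\big)\,S(x^{i,j,y}),
\]
where $x^{i,j,y}$ is obtained from $x$ by replacing $(x_i,x_j)$ with $(x_i+x_j-y,\ y)$. The formula implies that $S^\mu-D^\mu\le\Sigma$, and that these two effective classes have the same simple constituents.

Our assumption on $r$ gives $\operatorname{val}(N-\ell)=\operatorname{val}(N-2\ell)=1$. We find
\begin{align*}
\Sigma_4&=S_2-S_1,&\Sigma_5&=S_4+S_3+S_1,\\
\Sigma_6&=S_4-S_2+S_1,&\Sigma_7&=S_6+S_5-S_3-S_1 .
\end{align*}
Thus $\Sigma_4=D_2$ and $S_4=D_4+D_2$. Next, $\Sigma_6=D_4$ and $S_6=D_6+D_4$. Further, $\Sigma_5=D_4+D_3+2D_2+D_1$, so that
\[
S_5=D_5+D_4+D_3+mD_2+D_1,\qquad m\in\{1,2\}.
\]

Let $\operatorname{res}$ denote $i$-restriction for the residue $i=-2$. It lowers by one an entry of $x$ that is congruent to $1$ modulo $\ell$. Then
\[
\operatorname{res}S_5=S^{(N-\ell,\,\ell-1)},\qquad \operatorname{res}S_7=S^{(N-\ell-2,\,\ell+1)}.
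\]
Both classes are multiplicity-free, as they are labelled by two-part partitions \cite[Theorem 24.15]{Jam78}. Also
\[
\operatorname{res}D_2=S^{(N-2,1)}\ne0,\qquad
\operatorname{res}D_4=S^{(N-\ell,\,\ell-1)}-S^{(N-2,1)}\ne0 .
\]
Since restriction is exact, we get $m=1$ and $[S_7:D_4]\le1$. Now $\Sigma_7=D_6+D_5+2D_4$, and hence
\[
S_7=D_7+D_6+D_5+D_4 .
\]
The formulas above give $D_6+D_4=S_6$ and $D_5=S_5-S_4-S_3+S_2-2S_1$. The proposition follows.
\end{proof}

\subsection{The answer to Dat's question}

\begin{theorem}\label{thm:main}
We have $\LJ(\pi_{N-\ell-2,\,\ell+1})=\pm(\chi_1-\chi_0)$.
\end{theorem}

\begin{proof}
Let $a=N-\ell-2$ and $b=\ell+1$. Then $a\ge b+2$, since $N\ge2\ell+5$. The partitions $(a,b)$ and $(N-1)$ are encoded by $(N-\ell,\ell+2,0)$ and $(N+1,1,0)$. These triples have different multisets of residues modulo $\ell$, so the partitions lie in different blocks. Thus $c_{(a,b),(N-1)}=0$, and Theorem \ref{thm:formula} applies.

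In Proposition \ref{prop:decomposition}, the terms labelled by partitions with at most two parts are $2S_1$, $-S_2$, $S_4$ and $-S_6$. So the coefficient of $\chi_0$ is $-1+1-1=-1$, and the coefficient of $\chi_1$ is $2-1+1-1=1$.
\end{proof}

\begin{corollary}\label{cor:iff}
The transfer $\LJ$ sends irreducible representations to effective classes up to sign for all $n$ if and only if $q\equiv1\pmod\ell$.
\end{corollary}

\begin{proof}
If $q\not\equiv1\pmod\ell$, then $\chi_0\ne\chi_1$, and Theorem \ref{thm:main} gives counterexamples.

Suppose that $q\equiv1\pmod\ell$, and let $\pi$ be irreducible. By \cite{Vig98,MS14}, $\pi$ is an integral combination of products of representations attached to supercuspidal segments, all with the supercuspidal support of $\pi$. Since $\nu$ is trivial, there is at most one single segment with this support. By \cite{Dat12}, $\LJ$ kills the proper products. It sends the representation attached to a single supercuspidal segment, called super-Speh there, to an irreducible representation up to sign. Hence $\LJ(\pi)$ is an integral multiple of an irreducible representation.
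\end{proof}

\subsection{Some open problems}

\begin{enumerate}
\item Decide whether effectivity holds when $\ell$ is large compared with $n$. The analogous question for complex affine $q$-Schur algebras concerns the Hall algebra elements attached to the $e$ indecomposable representations of a fixed dimension vector. It asks whether their coefficients on each canonical basis element, at $v=1$, share a sign.
\item For given $\ell$ and $e$, find the least $n$ for which effectivity fails.
\item Compute the contribution of $\pi_{N-\ell-2,\,\ell+1}$ to the cohomology of the Lubin--Tate tower, and find the degrees in which $\chi_0$ and $\chi_1$ occur.
\end{enumerate}

\end{document}
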